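\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Flow}{\operatorname{Flow}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title{\textbf{\Large Variational principles and least action for fluids\\ on arbitrary geometric rough paths}}
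\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crisan, Holm, Leahy and Nilssen derived fluid equations with rough Lie transport from Clebsch and Hamilton--Pontryagin principles. Their driving path has H\"older exponent above $1/3$ and, for the second principle, is truly rough. They left open the construction of the Euler--Poincar\'e variations and the well-posedness of their incompressible models. Working with spatially smooth fields, we prove that the Hamilton, Euler--Poincar\'e, Hamilton--Pontryagin and Clebsch principles are each equivalent to the rough equations of motion, for every weakly geometric rough path of any positive H\"older exponent. We also determine all admissible Euler--Poincar\'e variations. We then ask whether critical points exist and whether they minimize the action. For the incompressible Euler equations with variable density and divergence-free noise on a closed manifold, we prove local well-posedness, and we show that the solutions are exactly the flows that minimize the action on short time intervals among all generalized flows. For compressible fluids existence fails. For every adiabatic exponent $\gamma>1$ other than $3$, we construct smooth data and a driving path, H\"older continuous of every order below one, for which there is no classical solution on any time interval.
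\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to obtain, for fluids transported along rough paths, the three facts that support the classical variational theory of ideal flow. The equations of motion are equivalent to Hamilton's principle and to its reduced forms \cite{Arn66,HMR98}. In the incompressible case, critical points exist for all smooth initial data \cite{EM70,Mar76}. On short time intervals they minimize the action \cite{Bre89}.

Following the stochastic theory of Holm \cite{Hol15}, Crisan, Holm, Leahy and Nilssen \cite{CHLNa} considered Lagrangian trajectories of the form
\begin{equation}\label{eq:RDE}
\rmd\eta_t=u_t(\eta_t)\,\rmd t+\xi(\eta_t)\,\rmd\bZ_t ,
\end{equation}
where $\xi=(\xi_1,\dots,\xi_K)$ are given vector fields and $\bZ$ is a geometric $\alpha$-H\"older rough path. Their main theorems derive equations for $u$ from a Clebsch and a Hamilton--Pontryagin principle when $\alpha>1/3$; they remark that this restriction could be lifted. The Hamilton--Pontryagin principle needs $\bZ$ to be truly rough, both to define the action and to enforce \eqref{eq:RDE}. Their Euler--Poincar\'e principle is formal. The first two open problems in \cite{CHLNa} ask for the variations in that principle, and for the well-posedness of the rough incompressible Euler equations with variable density on a closed manifold.

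Several parts of this programme have advanced since. Diamantakis, Hu and Leahy \cite{DHL24} factored a Brownian flow of the form \eqref{eq:RDE} through the flow of the noise. They used the factorization to construct variations, and to rewrite the stochastic Euler equations in terms of a time-dependent metric. We use this idea throughout. Finite-dimensional variational principles are treated for semimartingales in \cite{ST23,Sah26}, and for rough paths with $\alpha\in(1/3,1/2]$ in \cite{HL26}. For constant density on the flat torus and paths of finite $p$-variation with $p<3$, the work \cite{CHLNb} proves local well-posedness in Sobolev spaces, a Beale--Kato--Majda criterion and global existence in two dimensions. See \cite{GLN25} for bounded vorticity in the plane, and \cite{EMO24} for variable density in $\R^3$ with multiplicative stochastic noise. Compressible flow with a Brownian transport noise is studied in \cite{BBM25}.

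\paragraph{The contents of this paper.}
\begin{itemize}
\item Section \ref{sec:VP} states the equivalence of the four variational principles with the equations of motion (Theorem \ref{thm:main}), and describes the Euler--Poincar\'e variations (Theorem \ref{thm:var}).
\item Section \ref{sec:ex} treats the Euler equations. It states well-posedness (Theorem \ref{thm:wp}) and the principle of least action (Theorem \ref{thm:least}) for incompressible flow, and non-existence for compressible flow (Theorem \ref{thm:ill}).
\item Section \ref{sec:proofs} contains the proofs.
\item Appendix \ref{app} provides the rough calculus that we need.
\end{itemize}

\paragraph{Contributions of this paper.}
Theorem \ref{thm:main} holds for all $\alpha\in(0,1]$, with no true roughness assumption. To achieve this we let the variations be controlled paths. The variations of \cite{CHLNa}, which are smooth in time, do not suffice (Remark \ref{rem:area}). Theorem \ref{thm:var} settles the first open problem of \cite{CHLNa}: the variations proposed there do not exist in general, and we give the complete list of those that do. Theorem \ref{thm:wp} settles the second for smooth data and divergence-free noise. Theorem \ref{thm:least} replaces stationarity by minimality, although the pressure is in general only a distribution in time. Theorem \ref{thm:ill} shows that the compressible model of \cite[\S4.4]{CHLNa} may have no critical point at all with given smooth initial data. We know of no earlier least action or non-existence theorem for these models.

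\paragraph{Open problems.}
All our fields are smooth in space, so we do not recover the finite-regularity statements of \cite[\S2]{CHLNa} and \cite{CHLNb}. The path in Theorem \ref{thm:ill} is constructed for the purpose. We do not know whether the same conclusion holds almost surely for fractional Brownian motion with Hurst index below $1/2$.

\section{Variational principles for arbitrary geometric rough paths}\label{sec:VP}

\subsection{The setting and the equations of motion}

Let $(M,g)$ be a closed, connected, oriented Riemannian manifold with volume form $\mu$ of total mass one. Fix an embedding $\iota:M\to\R^{n}$. Let $\fX$ be the Fr\'echet space of smooth vector fields, and $\fX^\vee$ that of smooth one-form densities. Let $\fg$ be one of
\[
\fX,\qquad \fX_\mu=\{u:\bd\,\mathbf i_u\mu=0\},\qquad \dot\fX_\mu=\{u:\mathbf i_u\mu\text{ is exact}\}.
\]
Write $\fg^\circ\subset\fX^\vee$ for its annihilator and $\fg^\vee=\fX^\vee/\fg^\circ$. We fix $\xi\in\fX^K$, and assume that $\xi\in\fX_\mu^K$ if $\fg\neq\fX$. The last two spaces are invariant under volume-preserving diffeomorphisms.

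Let $\fA$ be a space of smooth tensor fields and densities, with smooth dual $\fA^\vee$. The diamond operator $\diamond:\fA^\vee\times\fA\to\fX^\vee$ is defined by $\scp{\lambda\diamond a}{v}=-\scp{\lambda}{\Lie_va}$. Let $U\subset\fA$ be open and invariant under diffeomorphisms, and fix $a_0\in U$. The Lagrangian $\ell:\fg\times U\to\R$ is continuously differentiable, with continuous functional derivatives $\delta\ell/\delta u\in\fg^\vee$ and $\delta\ell/\delta a\in\fA^\vee$. We do not require it to be non-degenerate. Along a path $(u,a)$ we write
\[
m=\frac{\delta\ell}{\delta u}(u,a)\in\fg^\vee,\qquad F=\frac{\delta\ell}{\delta a}(u,a)\diamond a\in\fX^\vee .
\]

Let $\alpha\in(0,1]$ and $N=\lfloor1/\alpha\rfloor$, and let $\bZ$ be any weakly geometric $\alpha$-H\"older rough path over $\R^K$ on $[0,T]$. We write $C_T(E)$ and $C^1_T(E)$ for the continuous and the continuously differentiable paths in $E$. Let $\varphi$ be the flow of $\rmd\varphi=\xi(\varphi)\,\rmd\bZ$. For $u\in C_T(\fg)$, the flow of \eqref{eq:RDE} is
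\begin{equation}\label{eq:flow}
\Flow(u)=\varphi\circ\zeta,\qquad \dot\zeta_t=v_t\circ\zeta_t,\quad\zeta_0=\id,\quad v_t=\varphi_t^*u_t .
\end{equation}

Rough equations are understood in Davie's sense. For a word $I=k_1\cdots k_j$, put $\mathsf L_I=(-\Lie_{\xi_{k_j}})\cdots(-\Lie_{\xi_{k_1}})$. For continuous paths $\tau$ and $f$, the equation
\begin{equation}\label{eq:transport}
\rmd\tau+\Lie_u\tau\,\rmd t+\Lie_\xi\tau\,\rmd\bZ=f\,\rmd t
\end{equation}
means that, in every seminorm,
\[
\tau_t-\tau_s=\sum_{1\le|I|\le N}\bZ^I_{st}\,\mathsf L_I\tau_s+\int_s^t(f_r-\Lie_{u_r}\tau_r)\,\rmd r+O(|t-s|^{(N+1)\alpha}).
\]
This is the rough integral equation in which $\tau$ has the Gubinelli derivatives $\mathsf L_I\tau$. The equations of motion of \cite{CHLNa} are
\begin{equation}\label{eq:EP}
\rmd m+\Lie_um\,\rmd t+\Lie_\xi m\,\rmd\bZ=F\,\rmd t\quad\text{in }\fg^\vee,\qquad
\rmd a+\Lie_ua\,\rmd t+\Lie_\xi a\,\rmd\bZ=0 .
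\end{equation}
By Lemma \ref{lem:Lie}, the second equation says that $a=\Flow(u)_*a_0$.

\subsection{The four principles}

\paragraph{Hamilton's principle.}
The action of $u\in C_T(\fg)$ is
\[
S(u)=\int_0^T\ell\big(u_t,\Flow(u)_{t*}a_0\big)\,\rmd t .
\]
A \emph{variation} of $u$ is a $C^1$ curve $\epsilon\mapsto u^\epsilon\in C_T(\fg)$ with $u^0=u$ and $\Flow(u^\epsilon)_T=\Flow(u)_T$.

\paragraph{The Euler--Poincar\'e principle.}
Here $\int_0^T\ell(u,a)\,\rmd t$ is required to be stationary in all directions $(\delta u,\delta a)$ for which $\delta u\in C_T(\fg)$ and there is $w\in C_T(\fg)$ with
\begin{equation}\label{eq:Lin}
\rmd w+[u,w]\,\rmd t+[\xi,w]\,\rmd\bZ=\delta u\,\rmd t,\qquad w_0=w_T=0,\qquad\delta a=-\Lie_wa .
\end{equation}

\paragraph{The Hamilton--Pontryagin principle.}
Let $u\in C_T(\fg)$. Let $\eta$ be a controlled path of diffeomorphisms with $\eta_0=\id$, and $\lambda$ a controlled path in $\fX^\vee$. Set
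\[
S^{HP}(u,\eta,\lambda)=\int_0^T\ell(u,\eta_*a_0)\,\rmd t+\int_0^T\scp{\lambda}{\rmd\eta\circ\eta^{-1}-u\,\rmd t-\xi\,\rmd\bZ}.
\]
The term containing $\rmd\eta$ is the integral of one controlled path against another; see Appendix \ref{app}. It does not require a decomposition of $\rmd\eta\circ\eta^{-1}$ into a drift and a rough part. We vary $u$ in $C_T(\fg)$ and $\lambda$ among all controlled paths. We vary $\eta$ through families $\eta^\epsilon$ of controlled paths of diffeomorphisms with fixed endpoints, such that the whole family is a controlled path in $C^\infty([-1,1]\times M;\R^n)$. Incompressibility, when present, is enforced through $u\in\fg$.

\paragraph{The Clebsch principle.}
Let $u\in C_T(\fg)$. Let $a$ and $\lambda$ be controlled paths in $U$ and $\fA^\vee$, with $a$ starting at $a_0$. Set
\[
S^{Clb}(u,a,\lambda)=\int_0^T\ell(u,a)\,\rmd t+\int_0^T\scp{\lambda}{\rmd a+\Lie_ua\,\rmd t+\Lie_\xi a\,\rmd\bZ}.
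\]
The variations $\delta a$ and $\delta\lambda$ are controlled, and $\delta a_0=\delta a_T=0$. To \emph{adjoin labels} is to append to $a$ a further $n$ scalar fields, with initial value $\iota$, on which $\ell$ does not depend. This is Lin's classical device \cite{SW68}.

\begin{theorem}[Equivalence of the variational principles]\label{thm:main}
Let $\alpha\in(0,1]$, and let $\bZ$ be any weakly geometric $\alpha$-H\"older rough path. For $u\in C_T(\fg)$, put $\eta=\Flow(u)$ and $a=\eta_*a_0$. The following are equivalent.
\begin{enumerate}[(i)]
\item The equations \eqref{eq:EP} hold.
\item The Kelvin--Noether identity holds: for all $t\in[0,T]$,
\begin{equation}\label{eq:KN}
\eta_t^*m_t=m_0+\int_0^t\eta_s^*F_s\,\rmd s\quad\text{in }\fg^\vee .
\end{equation}
\item $u$ is a critical point of $S$.
\item $(u,a)$ satisfies the Euler--Poincar\'e principle.
\item $u$ is the first component of a critical point of $S^{HP}$.
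\item $u$ is the first component of a critical point of $S^{Clb}$ with labels adjoined.
\end{enumerate}
At every critical point of $S^{HP}$, the path of diffeomorphisms is $\Flow(u)$, and $\lambda=m$ in $\fg^\vee$. At every critical point of $S^{Clb}$, with or without labels, \eqref{eq:EP} holds and $\lambda\diamond a=m$ in $\fg^\vee$.
\end{theorem}
\begin{proof}See Section \ref{pf:main}.\end{proof}

\begin{remark}[Smooth variations are not enough]\label{rem:area}
Take $K=2$ and the pure area path $Z\equiv0$, $\bZ^{12}_{st}=-\bZ^{21}_{st}=t-s$. Suppose that $[\xi_1,\xi_2]\ne0$, and let $\ell=\frac12\int|u|^2\mu$. Consider $(u,\eta,\lambda)=(0,\id,0)$, with zero Gubinelli derivatives. If $\delta\lambda$ is smooth in time, with zero Gubinelli derivative, then $\int\scp{\delta\lambda}{\xi}\,\rmd\bZ=0$. Hence this triple is stationary under the variations of \cite[\S3.3]{CHLNa}. It violates \eqref{eq:RDE}, because $\Flow(0)_t=\exp(t[\xi_1,\xi_2])$. Thus true roughness cannot simply be deleted from the theorem proved there.
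\end{remark}

\subsection{Completeness of the Euler--Poincar\'e variations}

For $\alpha\le1/2$, the path $\bZ$ is \emph{truly rough} \cite[Ch.~6]{FH20} if, for a dense set of times $s$ and all $e\in\R^K\setminus\{0\}$,
\[
\limsup_{t\downarrow s}\frac{|e\cdot(Z_t-Z_s)|}{|t-s|^{2\alpha}}=\infty .
\]

\begin{theorem}[Description of all variations]\label{thm:var}
Let $u,\delta u,w\in C_T(\fg)$ and $\eta=\Flow(u)$. The following are equivalent.
\begin{enumerate}[(a)]
\item There is a variation $u^\epsilon$ with $\partial_\epsilon u^\epsilon=\delta u$ and $\partial_\epsilon\Flow(u^\epsilon)=w\circ\eta$ at $\epsilon=0$.
\item $w$ solves the rough equation in \eqref{eq:Lin}, and $w_0=w_T=0$.
\item $w=\eta_*W$ and $\delta u=\eta_*\dot W$ for some $W\in C^1_T(\fg)$ with $W_0=W_T=0$.
\end{enumerate}
If these hold, $\bZ$ is truly rough and $w$ is Lipschitz in time, then $[\xi_k,w_t]=0$ for all $k$ and $t$.
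\end{theorem}
\begin{proof}See Section \ref{pf:var}.\end{proof}

The principle in \cite[\S3.4]{CHLNa} postulates a variation for every $w$ that is smooth in time. By the last assertion, for a truly rough path these exist only when $w$ commutes with the noise. Variations of type (c) are those that the factorization of \cite{DHL24} produces.

\section{Examples: existence and minimality of critical points}\label{sec:ex}

\subsection{The rough incompressible Euler equations with variable density}

Let $\fg=\fX_\mu$ or $\dot\fX_\mu$. We identify one-form densities with one-forms by means of $\mu$. Then $\fg^\circ$ consists of the exact forms in the first case, and of the closed forms in the second. Take $a=\rho\mu$ with $\rho>0$, and $\ell=\frac12\int\rho|u|^2\mu$. The system \eqref{eq:EP} becomes
\begin{equation}\label{eq:Euler}
\begin{aligned}
\rmd(\rho u^\flat)+\Lie_u(\rho u^\flat)\,\rmd t+\Lie_\xi(\rho u^\flat)\,\rmd\bZ&=\tfrac12\rho\,\bd|u|^2\,\rmd t\quad\text{modulo }\fg^\circ,\\
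\rmd\rho+\Lie_u\rho\,\rmd t+\Lie_\xi\rho\,\rmd\bZ&=0 .
\end{aligned}
\end{equation}
These are the equations of \cite[\S\S4.1--4.2]{CHLNa} for divergence-free $\xi$. Passing to the quotient removes the pressure and, for $\dot\fX_\mu$, the harmonic multiplier.

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $\alpha\in(0,1]$ and let $\bZ$ be any weakly geometric $\alpha$-H\"older rough path. For every $u_0\in\fg$ and every smooth $\rho_0>0$, the system \eqref{eq:Euler} has a unique maximal solution that is continuous in time with values in $C^\infty$. It is defined either on $[0,T]$, or on an interval $[0,T^*)$ with $0<T^*\le T$ and
\[
\int_0^{T^*}|u_t|_{C^1}\,\rmd t=\infty .
\]
On compact subintervals, the solution depends continuously on $(u_0,\rho_0,\bZ)$. If $\rho_0$ is constant, the second alternative implies $\int_0^{T^*}|\bd u_t^\flat|_\infty\,\rmd t=\infty$. In particular, solutions with constant density are global on every closed oriented surface.
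\end{theorem}
\begin{proof}See Section \ref{pf:wp}.\end{proof}

\subsection{The principle of least action}

Now let $\fg=\fX_\mu$. Given $u\in C_T(\fg)$, put $\eta=\Flow(u)$ and $\rho=\eta_*\rho_0$. We adapt Brenier's generalized flows \cite{Bre89}.

\begin{definition}
A \emph{competitor} on $[s,t]$ is a probability measure on continuous paths $x:[s,t]\to M$ such that
\begin{enumerate}[(a)]
\item $x_r$ has law $\mu$ for every $r$;
\item $x_t=\eta_t\circ\eta_s^{-1}(x_s)$ almost surely;
\item $y_r=\varphi_r^{-1}(x_r)$ is almost surely absolutely continuous.
\end{enumerate}
Its \emph{action} is $\frac12\mathbb E\int_s^t\rho_s(x_s)\,|T\varphi_r\,\dot y_r|^2\,\rmd r$.
\end{definition}

Condition (c) expresses that $x$ is driven by the noise $\xi\,\rmd\bZ$ together with a drift, namely $T\varphi_r\dot y_r$. The law of $r\mapsto\eta_r(X)$, with $X$ distributed according to $\mu$, is a competitor. Its action is $\int_s^t\ell\,\rmd r$.

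\begin{theorem}[Least action]\label{thm:least}
The pair $(u,\rho)$ solves \eqref{eq:Euler} on $[0,T]$ if and only if there is $\tau>0$ such that, whenever $0<t-s\le\tau$, the law of $\eta(X)$ is the unique competitor of least action on $[s,t]$.
\end{theorem}
\begin{proof}See Section \ref{pf:least}.\end{proof}

The restriction to short intervals is necessary even without noise. A rigid rotation of the round sphere ceases to minimize after half a turn.

\subsection{The rough compressible Euler equations}

Let $M=\R/8\mathbb Z$ with volume form $\rmd x$, and let $\fg=\fX$ and $K=1$. Take a smooth $\xi$ with $\xi(x)=x$ for $|x|\le2$. For $\gamma>1$, the Lagrangian
\[
\ell(u,\rho)=\int\Big(\frac12\rho u^2-\frac{\rho^\gamma}{\gamma(\gamma-1)}\Big)\rmd x
\]
gives the isentropic case of \cite[\S4.4]{CHLNa}:
\begin{equation}\label{eq:gas}
\rmd\rho+(\rho u)_x\,\rmd t+(\xi\rho)_x\,\rmd\bZ=0,\qquad
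\rmd u+(uu_x+\rho^{\gamma-2}\rho_x)\,\rmd t+(\xi u)_x\,\rmd\bZ=0 .
\end{equation}
For $\gamma=2$ these are the shallow water equations. A scalar H\"older path has exactly one weakly geometric lift, and $\varphi_t=\exp((Z_t-Z_0)\xi)$.

\begin{theorem}[Non-existence]\label{thm:ill}
Let $\gamma>1$ and $\gamma\neq3$. There are a path $Z\in\bigcap_{\alpha<1}C^\alpha([0,T])$ and a function $u_0\in C^\infty(M)$ such that \eqref{eq:gas}, with data $(\rho_0,u_0)=(1,u_0)$, has no smooth solution with $\rho>0$ on any interval $[0,T']$, $T'>0$.

Moreover, there is a smooth function $\chi$ on $[0,T]$, positive for $t>0$, such that the same holds for every H\"older path $\widetilde Z$ with $|\widetilde Z-Z|\le\chi$.
\end{theorem}
\begin{proof}See Section \ref{pf:ill}.\end{proof}

\begin{remark}
The proof excludes even solutions that are only $C^1$ after pull-back by $\varphi$. By Theorem \ref{thm:main}, none of the four actions has a critical point with these data. Taking $\widetilde Z=Z+\chi B$, with $B$ a small multiple of a Brownian sample path, gives a truly rough example for each $\alpha\in(1/3,1/2)$.
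\end{remark}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:var}}\label{pf:var}

The equivalence of (b) and (c) is Lemma \ref{lem:Lie}. For any $u'\in C_T(\fg)$ we have
\begin{equation}\label{eq:compose}
\Flow(u')=\eta\circ\psi,\quad\text{where $\psi$ is the ordinary flow of }\eta^*(u'-u).
\end{equation}
Indeed, $\zeta\circ\psi$ has velocity $\varphi^*u+\zeta_*\eta^*(u'-u)=\varphi^*u'$.

Assume (a), and let $\psi^\epsilon$ correspond to $u^\epsilon$ in \eqref{eq:compose}. Then $\psi^0=\id$ and $\psi_T^\epsilon=\id$. Differentiating the equation for $\psi^\epsilon$ shows that $W=\partial_\epsilon\psi^\epsilon|_{\epsilon=0}$ satisfies $\dot W=\eta^*\delta u$ and $W_0=W_T=0$. Also $w=\eta_*W$, so (c) holds.

Assume (c). The path $\psi_t^\epsilon=\exp(\epsilon W_t)$ has velocity $\int_0^\epsilon\exp(rW_t)_*\dot W_t\,\rmd r\in\fg$. Set
\begin{equation}\label{eq:ueps}
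u_t^\epsilon=u_t+\eta_{t*}\int_0^\epsilon\exp(rW_t)_*\dot W_t\,\rmd r .
\end{equation}
By \eqref{eq:compose}, $\Flow(u^\epsilon)=\eta\circ\psi^\epsilon$. This gives (a).

Finally, if $\alpha\le1/2$ and $w$ is Lipschitz, then (b) gives $\sum_k[\xi_k,w_s](Z^k_t-Z^k_s)=O(|t-s|^{2\alpha})$. Apply any continuous linear functional. True roughness yields $[\xi_k,w_s]=0$ for a dense set of $s$, hence for all $s$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

\textbf{Step 1: (i)--(iv).} Lemma \ref{lem:Lie} gives (i)$\Leftrightarrow$(ii). Along a variation we have $\delta a=-\Lie_wa$. By Theorem \ref{thm:var}, each of (iii) and (iv) therefore says that
\begin{equation}\label{eq:first}
\int_0^T\Big(\scp{\eta^*m}{\dot W}+\scp{\eta^*F}{W}\Big)\rmd t=0
\end{equation}
for all $W\in C^1_T(\fg)$ vanishing at the endpoints. By the classical du Bois-Reymond lemma, this is equivalent to (ii).

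\medskip\noindent
\textbf{Step 2: critical points of $S^{HP}$.} Let $(u,\eta,\lambda)$ be any admissible triple. Put $\hat\eta=\Flow(u)$, with the controlled structure given in Appendix \ref{app}, and $\psi=\hat\eta^{-1}\circ\eta$. By \eqref{eq:MC} and \eqref{eq:prod},
\begin{equation}\label{eq:HPred}
S^{HP}(u,\eta,\lambda)=\int_0^T\ell(u,\eta_*a_0)\,\rmd t+\int_0^T\scp{\hat\eta^*\lambda}{\rmd\psi\circ\psi^{-1}} .
\end{equation}
Suppose the triple is critical. Varying $\lambda$ gives $\int\scp{\Lambda}{\rmd\psi\circ\psi^{-1}}=0$ for every controlled $\Lambda$. Let $\beta_1,\dots,\beta_n$ be smooth densities and let $f\in C_c^1(0,T)$. Choose the controlled path
\[
\Lambda_t=f(t)\,\psi_{t*}\Big(\sum_i\bd\psi_t^i\otimes\beta_i\Big).
\]
Along Lipschitz curves, $\scp{\Lambda}{\dot\psi\circ\psi^{-1}}=f\scp{\beta}{\dot\psi}$. By Lemma \ref{lem:interp}(c),
\[
0=\int_0^Tf\,\rmd\scp{\beta}{\psi}=-\int_0^T\dot f\,\scp{\beta}{\psi}\,\rmd t .
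\]
Hence $\psi_t=\psi_0=\id$, that is, $\eta_t=\Flow(u)_t$ for all $t$. Varying $u$ in the original expression for $S^{HP}$ gives $\lambda=m$ in $\fg^\vee$.

Next take $\eta^\epsilon=\eta\circ\exp(\epsilon W)$, where $W\in C^1_T(\fg)$ vanishes at the endpoints. By \eqref{eq:prod}, the constraint term changes by $\epsilon\int\scp{\eta^*\lambda}{\dot W}\,\rmd t+o(\epsilon)$. The Lagrangian term changes by $\epsilon\int\scp{\eta^*F}{W}\,\rmd t+o(\epsilon)$. This gives \eqref{eq:first}, and so (v)$\Rightarrow$(ii).

\medskip\noindent
\textbf{Step 3: (ii)$\Rightarrow$(v).} Take $\eta=\hat\eta$, choose a representative $\Lambda_0\in\fX^\vee$ of $m_0$, and put
\[
\Lambda_t=\Lambda_0+\int_0^t\eta_s^*F_s\,\rmd s,\qquad\lambda=\eta_*\Lambda ,
\]
where $\Lambda$ has zero Gubinelli derivatives. By (ii), $\lambda=m$ in $\fg^\vee$, so the action is stationary in $u$. By \eqref{eq:HPred} with $\psi=\id$, it is stationary in $\lambda$.

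For a variation $\eta^\epsilon$, put $\psi^\epsilon=\eta^{-1}\circ\eta^\epsilon$ and $W=\partial_\epsilon\psi^\epsilon|_{\epsilon=0}$. Then $W$ is controlled and $W_0=W_T=0$. In differentiating the last term of \eqref{eq:HPred}, the derivative of the integrand contributes nothing, because $\rmd\psi^0=0$. The first variation is thus
\[
\int_0^T\scp{\eta^*F}{W}\,\rmd t+\int_0^T\scp{\Lambda}{\rmd W}.
\]
It vanishes by integration by parts.

\medskip\noindent
\textbf{Step 4: the Clebsch principle.} For an admissible triple $(u,a,\lambda)$, put $\eta=\Flow(u)$, $A=\eta^*a$ and $\Lambda=\eta^*\lambda$. By \eqref{eq:MC}, \eqref{eq:push} and the definition of $\diamond$,
\[
S^{Clb}(u,a,\lambda)=\int_0^T\ell(u,\eta_*A)\,\rmd t+\int_0^T\scp{\Lambda}{\rmd A}.
\]
At a critical point, we vary $\Lambda$ and $A$ by paths that are smooth in time, and we vary $u$ in the original expression. This gives
\begin{equation}\label{eq:Clebsch}
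A_t=a_0,\qquad\Lambda_t=\Lambda_0+\int_0^t\eta_s^*\frac{\delta\ell}{\delta a}\,\rmd s,\qquad m=\lambda\diamond a\ \text{ in }\fg^\vee .
\end{equation}
The operator $\diamond$ commutes with pull-back. Hence $\eta_t^*m_t=\Lambda_t\diamond a_0=m_0+\int_0^t\eta^*F\,\rmd s$, which is (ii).

Conversely, assume (ii) and adjoin labels. Since the forms $\bd\iota^i$ span $T^*M$, every one-form density can be written as $-\sum_i\bd\iota^i\otimes\beta_i$. We can therefore choose $\Lambda_0$ with $\Lambda_0\diamond a_0=m_0$. Define $A$ and $\Lambda$ by the first two identities of \eqref{eq:Clebsch}, with zero Gubinelli derivatives. The third follows from (ii). The action is then stationary in $u$ and $\lambda$. Integration by parts shows that it is stationary under every controlled $\delta A$ vanishing at the endpoints. \qed

\subsection{Proof of Theorem \ref{thm:wp}}\label{pf:wp}

We solve a Weber formula by iteration, in the spirit of the Eulerian--Lagrangian method of \cite{Con01}. The rough path enters only through the family $(\varphi_t^{\pm1})_{t\le T}$, which is continuous in $C^\infty$ and preserves $\mu$.

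Write $\|\cdot\|_k$ for the $C^{k,1/2}$ norm, normalized so that $|\cdot|_{C^1}\le\|\cdot\|_1$. For a one-form $p$, let $|p|_*$ be its $L^2$ distance to $\fg^\circ$. We use interpolation and the following standard estimates \cite[Appendix A]{Hor76}. If $k\geq1$ and $|\eta^{\pm1}|_{C^1}\le R$, then, with constants depending on $k$ and $R$,
\begin{gather*}
\|fh\|_{k-1}\lesssim\|f\|_{k-1}|h|_\infty+|f|_\infty\|h\|_{k-1},\qquad\|f\circ\eta\|_0\lesssim\|f\|_0,\\
\|f\circ\eta\|_k\lesssim\|f\|_k+|f|_{C^1}\|\eta\|_k,\qquad\|\eta^{-1}\|_k\lesssim\|\eta\|_k .
\end{gather*}
For $k\ge2$, interpolation gives $|f|_{C^1}\|\eta\|_{k-1}\lesssim\|f\|_{k-1}|\eta|_{C^1}+|f|_\infty\|\eta\|_k$. Hence, for differential forms and all $k\ge1$,
\begin{equation}\label{eq:pushtame}
\|\eta_*\omega\|_{k-1}\lesssim\|\omega\|_{k-1}+|\omega|_\infty\|\eta\|_k .
\end{equation}

\begin{lemma}\label{lem:ell}
Let $\rho>0$ and the one-form $p$ be smooth. There is a unique $u=\cK(\rho)p\in\fg$ with $\rho u^\flat-p\in\fg^\circ$. With constants depending on $\min\rho$, $|\rho|_{C^1}$ and $k\ge1$,
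\[
|u|_{L^2}\lesssim|p|_*,\qquad|u|_\infty\lesssim|\bd p|_\infty+|p|_*,\qquad
\|u\|_k\lesssim\|\bd p\|_{k-1}+\|\rho\|_k\big(|\bd p|_\infty+|p|_*\big).
\]
\end{lemma}
\begin{proof}
The Lax--Milgram lemma gives a unique $u$ in the $L^2$ closure of $\fg$, with the first bound. It satisfies
\[
\bd^*u^\flat=0,\qquad\bd u^\flat=\rho^{-1}(\bd p-\bd\rho\wedge u^\flat).
\]
The operator $\bd+\bd^*$ is elliptic, so $u$ is smooth. For $\dim M<q<\infty$ we have $|u|_{W^{1,q}}\lesssim|\bd p|_\infty+|u|_{L^q}$. Interpolation and Sobolev embedding give the second bound. Schauder's estimate and the product estimate give
\[
\|u\|_k\lesssim\|\bd p\|_{k-1}+\|\rho\|_k(|\bd p|_\infty+|u|_\infty)+\|u\|_{k-1}.
\]
The last term is absorbed by interpolation.
\end{proof}

By uniqueness,
\begin{equation}\label{eq:Kdiff}
\cK(\rho)p-\cK(\rho')p'=\cK(\rho)\big(p-p'-(\rho-\rho')(\cK(\rho')p')^\flat\big).
\end{equation}
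Together with the lemma and interpolation, this shows that $\cK$ is continuous in $C^\infty$.

\medskip\noindent
\textbf{Step 1: the fixed point problem.} For $u\in C_T(\fg)$ and $\eta=\Flow(u)$, define
\[
\rho=\eta_*\rho_0,\qquad\hat p_t=\rho_0u_0^\flat-\frac12\int_0^t(|u_s|^2\circ\eta_s)\,\bd\rho_0\,\rmd s,\qquad p=\eta_*\hat p,\qquad\cT u=\cK(\rho)p .
\]
We have $\rho\,\bd|u|^2\equiv-|u|^2\bd\rho$ modulo exact forms. By \eqref{eq:KN}, the solutions of \eqref{eq:Euler} with the given data are exactly the fixed points of $\cT$.

\medskip\noindent
\textbf{Step 2: bounds.} Suppose that
\begin{equation}\label{eq:apriori}
\int_0^t(1+|u_s|_\infty)|u_s|_{C^1}\,\rmd s\le R .
\end{equation}
Then $|\eta^{\pm1}|_{C^1}$, $|\rho|_{C^1}$, $|\bd\hat p|_\infty$, $|\bd p|_\infty$ and $|p|_*$ are bounded on $[0,t]$ in terms of $R$. The equation for $\zeta$ gives
\[
\|\eta_t\|_k\lesssim1+\int_0^t\big(\|u_s\|_k+|u_s|_{C^1}\|\eta_s\|_k\big)\rmd s .
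\]
By Gr\"onwall's lemma, $\|\rho_t\|_k+\|\eta_t\|_k\lesssim1+\int_0^t\|u_s\|_k\,\rmd s$. The formula
\[
\bd\hat p_t=\bd(\rho_0u_0^\flat)-\frac12\int_0^t\bd(|u_s|^2\circ\eta_s)\wedge\bd\rho_0\,\rmd s
\]
contains only first derivatives of $u$ and $\eta$. Hence
\[
\|\bd\hat p_t\|_{k-1}\lesssim1+\int_0^t|u_s|_\infty\big(\|u_s\|_k+|u_s|_{C^1}\|\eta_s\|_k\big)\rmd s .
\]
Combining this with \eqref{eq:pushtame} and Lemma \ref{lem:ell}, we obtain
\begin{equation}\label{eq:tame}
\|(\cT u)_t\|_k\le C_{k,R}\Big(1+\int_0^t(1+|u_s|_\infty)\|u_s\|_k\,\rmd s\Big).
\end{equation}

Put $B=2C_{1,1}$, and choose $T_1$ with $T_1(1+B)B\le1$. Then $\cT$ preserves the set $\{\sup_{t\le T_1}\|u_t\|_1\le B\}$. By \eqref{eq:tame} and induction, the iterates $\cT^j0$ satisfy $\|(\cT^j0)_t\|_k\le C_ke^{C_kt}$ on $[0,T_1]$, for all $j$ and $k$. The time $T_1$ depends only on $\min\rho_0$, $\|\rho_0\|_1$, $\|u_0\|_1$ and bounds on finitely many derivatives of $\varphi^{\pm1}$.

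\medskip\noindent
\textbf{Step 3: contraction.} Let $u$ and $u'$ be bounded in $\|\cdot\|_1$. Put $r=\varphi^*\rho$, $\bar p=\varphi^*p$ and $e=\varphi^*|u|^2$, and similarly for $u'$. Then $(\partial_t+\Lie_v)r=0$ and $(\partial_t+\Lie_v)\bar p=-\frac12e\,\bd r$. Subtracting, and using Cartan's formula, we find
\begin{align*}
(\partial_t+\Lie_v)(r-r')&=-\Lie_{v-v'}r',\\
(\partial_t+\Lie_v)(\bar p-\bar p')&\equiv-\mathbf i_{v-v'}\bd\bar p'-\tfrac12(e-e')\,\bd r'+\tfrac12(r-r')\,\bd e ,
\end{align*}
the second identity modulo exact forms. The forms $\bd r'$, $\bd\bar p'$ and $\bd e$ are bounded, and $\zeta^{\pm1}$ is bounded in $C^1$. Integration along $\zeta$ gives $|\rho_t-\rho'_t|_{L^2}+|p_t-p'_t|_*\lesssim\int_0^t|u-u'|_{L^2}\,\rmd s$. By \eqref{eq:Kdiff},
\[
|(\cT u-\cT u')_t|_{L^2}\le C\int_0^t|u_s-u_s'|_{L^2}\,\rmd s .
\]
So the iterates converge in $C_{T_1}(L^2)$, and by interpolation in $C_{T_1}(C^\infty)$. The limit is a fixed point. The same inequality gives uniqueness.

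For continuity, take a convergent sequence of data and rough paths. The flows $\varphi$ converge, and the solutions are bounded in $C^\infty$ on a common interval. The paths $\zeta$ and $\hat p$ are uniformly Lipschitz in time, so they have convergent subsequences. Every limit gives a solution, and uniqueness identifies it. Finitely many repetitions cover any compact interval of existence.

\medskip\noindent
\textbf{Step 4: continuation.} Suppose that $\int_0^{T^*}|u|_{C^1}\,\rmd t<\infty$. Then $\eta^{\pm1}$ and $\rho$ are bounded in $C^1$. Lemma \ref{lem:ell} gives
\[
|u_t|_\infty\lesssim1+\int_0^t|u_s|_\infty|u_s|_{C^1}\,\rmd s .
\]
Thus $|u|_\infty$ is bounded, and \eqref{eq:apriori} holds for some $R$. By \eqref{eq:tame}, $\|u\|_1$ is bounded, and therefore so is $\|\rho\|_1$. The solution can then be continued by Step 2.

Finally let $\rho_0=1$, put $\omega=\bd u^\flat=\eta_*\omega_0$, and suppose that $\int_0^{T^*}|\omega|_\infty\,\rmd t<\infty$. We argue as in \cite{BKM84}. Since $\partial_t\bar p\equiv-\mathbf i_v\varphi^*\omega$ modulo exact forms,
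\[
|u_t|_{L^2}\lesssim1+\int_0^t|\omega|_\infty|u|_{L^2}\,\rmd s ,
\]
so $|u|_{L^2}$ is bounded. The Schauder and logarithmic estimates for $\bd+\bd^*$ \cite[Ch.~17]{Tay} give
\[
\|u\|_1\lesssim1+\|\omega\|_0,\qquad|u|_{C^1}\lesssim(1+|\omega|_\infty)\log(\mathrm e+\|\omega\|_0).
\]
The H\"older estimate for the equation $(\partial_t+\Lie_v)\varphi^*\omega=0$ is
\[
\|\omega_t\|_0\lesssim1+\int_0^t\big(|u|_{C^1}\|\omega\|_0+\|u\|_1|\omega|_\infty\big)\rmd s .
\]
By the logarithmic Gr\"onwall lemma, $\|\omega\|_0$ is bounded, and hence so is $|u|_{C^1}$. On a surface $|\omega_t|_\infty=|\omega_0|_\infty$, because $\eta$ preserves area. \qed

\subsection{Proof of Theorem \ref{thm:least}}\label{pf:least}

Suppose first that $\eta$ minimizes on short intervals. If $W$ is supported in such an interval, the flows of \eqref{eq:ueps} define competitors there. Hence \eqref{eq:first} holds for this $W$. A partition of unity in time gives \eqref{eq:KN}.

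Now let $(u,\rho)$ be a solution. As in \cite{Bre89}, we show that each particle minimizes its own action, from which the pressure disappears on averaging. We place the time-integrated pressure in a term linear in the velocity, so that it is never differentiated in time.

\medskip\noindent
\textbf{Step 1: particles are extremals.} Let $g_r=\varphi_r^*g$. By \eqref{eq:KN}, there is $P\in C_T(C^\infty(M))$ such that
\begin{equation}\label{eq:Weber}
\rho_0\,\zeta_r^*(g_rv_r)+\zeta_r^*\bd P_r=\rho_0u_0^\flat+\frac12\int_0^r\rho_0\,\zeta_{r'}^*\bd|v_{r'}|^2_{g_{r'}}\,\rmd r' .
\end{equation}
For $c>0$ consider the Lagrangian and its Hamiltonian
\[
L_r(y,\dot y)=\frac c2|\dot y|_{g_r}^2+\bd P_r\big(\dot y-v_r(y)\big),\qquad
H_r(y,p)=\frac1{2c}|p-\bd P_r|^2_{g_r}+\bd P_r(v_r).
\]
Both are continuous in $r$ and smooth in the other variables. Fix $X\in M$, take $c=\rho_0(X)$, and put $p_r=(c\,g_rv_r+\bd P_r)(\zeta_rX)$. This is $\partial_{\dot y}L$ along the curve $\zeta(X)$.

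In coordinates, the left side of \eqref{eq:Weber} at $X$ is $p_i\partial_j\zeta^i$. The matrix $\partial_j\zeta^i$ is invertible and $C^1$ in time, so $p$ is $C^1$ in time. Differentiating \eqref{eq:Weber} gives $\dot p_k+p_i\partial_kv^i=\frac c2\partial_k|v|_{g_r}^2$. Equivalently,
\[
\dot p_k=\frac c2(\partial_kg_{r,ij})v^iv^j-\partial_iP\,\partial_kv^i=\partial_{y^k}L .
\]
Thus $(\zeta_rX,p_r)$ solves Hamilton's equations for $H$.

\medskip\noindent
\textbf{Step 2: particles minimize.} Fix $s$ and $X$. Let $\Sigma_s$ be the restriction to $M$ of a linear function on $\R^n$ with $\bd\Sigma_s(\zeta_sX)=p_s$. These functions can be chosen bounded in $C^\infty$, uniformly in $s$ and $X$. The constants $c$ lie in a compact subset of $(0,\infty)$.

Start the Hamiltonian flow at time $s$ on the graph of $\bd\Sigma_s$. For $r-s\le\tau$, with $\tau$ independent of $s$ and $X$, its projection to $M$ is $C^1$-close to the identity, and so is a diffeomorphism. The method of characteristics then gives a $C^1$ function $\Sigma$, smooth in space, with
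\[
\partial_r\Sigma+H_r(y,\bd\Sigma)=0,\qquad\bd\Sigma_r(\zeta_rX)=p_r .
\]
This construction uses no time derivative of $H$. For every absolutely continuous curve $y$ and almost every $r$,
\[
L_r(y_r,\dot y_r)-\frac{\rmd}{\rmd r}\Sigma_r(y_r)=\frac c2\big|\dot y_r-\partial_pH_r(y_r,\bd\Sigma_r)\big|_{g_r}^2 .
\]
Among curves starting at $\zeta_sX$, the right side vanishes identically only for $y=\zeta(X)$. Hence, if $t-s\le\tau$, the curve $\zeta(X)$ is the unique minimizer of $\int_s^tL\,\rmd r$ with its endpoints.

\medskip\noindent
\textbf{Step 3: averaging.} Take a competitor of finite action, and put $X=\zeta_s^{-1}(y_s)$. Then $\rho_s(x_s)=\rho_0(X)$, the curves $y$ and $\zeta(X)$ have the same endpoints, and each $y_r$ has law $\mu$. We claim that
\[
\mathbb E\int_s^t\bd P_r\big(\dot y_r-v_r(y_r)\big)\,\rmd r=0 .
\]
The term containing $v$ vanishes because $v$ is divergence-free. If $P$ is $C^1$ in time, the other term equals
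\[
\mathbb E\Big[P_t(y_t)-P_s(y_s)-\int_s^t\partial_rP_r(y_r)\,\rmd r\Big]=0 .
\]
The general case follows by approximating $P$ in $C_T(C^1)$, since $\mathbb E\int|\dot y|\,\rmd r<\infty$. So the action of the competitor is $\mathbb E\int_s^tL\,\rmd r$. By Step 2 this is at least the action of $\eta$, with equality only if $y=\zeta(X)$ almost surely. \qed

\subsection{Proof of Theorem \ref{thm:ill}}\label{pf:ill}

The noise modulates the speed of sound. We choose it to resonate with sound waves of ever higher frequency, on time intervals that accumulate at zero. For linear wave equations this mechanism is due to Colombini, De Giorgi and Spagnolo \cite{CDS79}. We pass to the nonlinear system by comparing growth rates, as is usual in proofs of nonlinear instability \cite{GS95}.

\medskip\noindent
\textbf{Step 1: Riemann invariants.} Suppose that $Z_0=0$ and $|Z|\le\log2$. Then $\varphi_t(y)=e^{Z_t}y$ for $|y|\le1$. Put $r=e^Z\rho(e^Zy)$ and $\beta=e^Zu(e^Zy)$. By Lemma \ref{lem:Lie}, a solution of \eqref{eq:gas} gives a $C^1$ solution of
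\begin{equation}\label{eq:gas2}
r_t+e^{-2Z}(r\beta)_y=0,\qquad\beta_t+e^{-2Z}\beta\beta_y+e^{(1-\gamma)Z}r^{\gamma-2}r_y=0 .
\end{equation}
Define
\[
\kappa=\frac{\gamma-1}2,\quad q=\frac{r^\kappa-1}{\kappa},\quad\theta=\frac{3-\gamma}2Z,\quad b=e^\theta,\quad\rmd s=e^{-(\gamma+1)Z/2}\,\rmd t .
\]
In the time variable $s$, the system reads
\[
q_s+b^{-1}(\beta q_y+r^\kappa\beta_y)=0,\qquad\beta_s+b^{-1}\beta\beta_y+b\,r^\kappa q_y=0 .
\]
Wherever $\theta$ is differentiable, the functions $V_\pm=b^{-1/2}(\beta\pm bq)$ therefore satisfy
\begin{equation}\label{eq:RI}
\big(\partial_s+(\pm1+c_\pm)\partial_y\big)V_\pm=-\tfrac12\theta'V_\mp,\qquad c_\pm=b^{-1}\beta\pm\kappa q .
\end{equation}
Note that $|c_\pm|\le C\max(|V_+|,|V_-|)$. We shall prescribe $\theta$ as a function of $s$. Since $\gamma\ne3$, this determines $Z$, and the change of time is bi-Lipschitz.

\medskip\noindent
\textbf{Step 2: one resonance.} Let $k$ be large and $\nu=(\log k)^2$. The waves $\bar V_\pm=A\cos(ky\mp\omega)$ solve \eqref{eq:RI} with $c_\pm$ replaced by $0$, provided that
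\[
A'=-\tfrac12\theta'A\cos2\omega,\qquad\omega'=k+\tfrac12\theta'\sin2\omega .
\]
Choose $\theta'=-4\nu\cos2\omega$, starting from $\theta=\omega=0$. Then
\[
A'=2\nu A\cos^22\omega,\qquad\omega'=k-\nu\sin4\omega .
\]
The function $\rmd\theta/\rmd\omega=-4\nu\cos2\omega/(k-\nu\sin4\omega)$ changes sign under $\omega\mapsto\omega+\pi/2$. Hence $\theta=0$ whenever $\omega\in\pi\mathbb Z$, and
\begin{equation}\label{eq:theta}
|\theta|\le C\nu/k,\qquad|\theta'|\le4\nu .
\end{equation}
If $f$ is bounded and periodic with mean $\bar f$, then $\int_s^{s'}f(\omega)=(s'-s)(\bar f+O(\nu/k))+O(1/k)$. The means of $2\cos^22\omega$ and $2|\cos2\omega|$ are $1$ and $4/\pi$, and $4/\pi<4/3$. Thus, for large $k$ and $s\le s'$,
\begin{equation}\label{eq:rates}
\frac{A(s')}{A(s)}\ge\frac12e^{\nu(s'-s)/2},\qquad
\exp\Big(\frac12\int_s^{s'}|\theta'|\Big)\le2\Big(\frac{A(s')}{A(s)}\Big)^{4/3}.
\end{equation}

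Given $j\ge2$, start with $A=\delta:=k^{-j}$. Stop at the first time at which $\omega\in\pi\mathbb Z$ and $A\ge\nu^{1/2}/k$. The final amplitude $A_*$ and the duration $\sigma$ satisfy
\begin{equation}\label{eq:final}
\nu^{1/2}\le kA_*\le2\nu^{1/2},\qquad\sigma\le Cj/\log k .
\end{equation}

\medskip\noindent
\textbf{Step 3: the path and the data.} Perform Step 2 with $k=k_j$, for all $j\ge j_0$, where $j_0$ is large. By \eqref{eq:final}, we can choose $k_j\ge8^j$ increasing so fast that
\[
\sigma_j\le8^{-j},\qquad s_{j+1}\le\delta_j^2,\qquad\text{where }s_j=\sum_{i\ge j}\sigma_i .
\]
Place the $j$th resonance on $[s_{j+1},s_j]$, and put $\theta=0$ elsewhere. By \eqref{eq:theta}, its $\alpha$-H\"older seminorm is at most $C\nu_jk_j^{\alpha-1}$. It vanishes at both ends of its interval. Hence $Z\in C^\alpha$ for every $\alpha<1$, and $|Z|\le\frac12\log2$ if $j_0$ is large.

Let $I_j=2^{-j}[\frac78,\frac98]$. Let $f$ be smooth, equal to $1$ on $[\frac78,\frac98]$ and supported in $[\frac34,\frac54]$. Put
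\[
u_0(y)=\sum_{j\ge j_0}\delta_j\,f(2^jy)\cos(k_jy).
\]
The summands have disjoint supports, and the series converges in $C^\infty$. At time zero, $V_\pm=\delta_j\cos(k_jy)$ on $I_j$.

Let $t_j$ be the original time corresponding to $s_j$. Choose a smooth $\chi\le\frac12\log2$, positive for $t>0$, with $\chi\le\delta_j^2$ on $[0,t_j]$ for every $j$.

\medskip\noindent
\textbf{Step 4: the contradiction.} Suppose that \eqref{eq:gas2}, with $\widetilde Z$ in place of $Z$, has a $C^1$ solution with $r>0$ and these data on $[0,T']\times[-1,1]$. Constants may now depend on this solution, but not on $j$. Define $V_\pm$ and $s$ using $Z$. Then \eqref{eq:RI} holds on $[s_{j+1},s_j]$ up to a source of size $O(\delta_j^2)$.

Fix a large $j$, and drop it from $k,\nu,\delta$. Consider the trapezoid
\[
\big\{(s,y):\ s_{j+1}\le s\le s_j,\ \ |y-2^{-j}|\le2^{-j-3}-2(s-s_{j+1})\big\}.
\]
By continuity at the origin, $|c_\pm|\le1$ there. So backward characteristics stay in the trapezoid until they reach its base. Let $E(s)$ be the maximum of $|V_\pm-\bar V_\pm|$ over both signs and over the slice at time $s$. The time derivatives of $r$ and $\beta$ are bounded, and $\theta(s_{j+1})=0$. Hence $E(s_{j+1})\le Cs_{j+1}\le C\delta^2$. The difference satisfies
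\[
\big(\partial_s+(\pm1+c_\pm)\partial_y\big)(V_\pm-\bar V_\pm)=-\tfrac12\theta'(V_\mp-\bar V_\mp)-c_\pm\partial_y\bar V_\pm+O(\delta^2).
\]
Integrating along characteristics, we obtain
\[
E(s)\le C\delta^2+\int_{s_{j+1}}^s\Big(\big(\tfrac12|\theta'|+CkA\big)E+CkA^2\Big).
\]
By \eqref{eq:rates} and \eqref{eq:final}, $\int kA\le CkA_*/\nu\le C$. Gr\"onwall's lemma and \eqref{eq:rates} now give
\[
E(s_j)\le C\delta^2\Big(\frac{A_*}\delta\Big)^{4/3}+CkA_*^{4/3}\int_{s_{j+1}}^{s_j}A^{2/3}
\le CA_*\Big(\delta^{2/3}A_*^{1/3}+\frac{kA_*}{\nu}\Big)=o(A_*).
\]
The top of the trapezoid is longer than $2\pi/k$. On it, $V_+$ therefore takes a value at least $A_*/2$ and a value at most $-A_*/2$, at two points a distance $\pi/k$ apart. Consequently
\[
\sup|\partial_yV_+|\ge\frac{kA_*}{\pi}\ge\frac{\log k_j}{\pi}\longrightarrow\infty .
\]
This contradicts the $C^1$ bound. \qed

\appendix
\section{Notation and required background}\label{app}

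Controlled paths are due to Gubinelli \cite{Gub04}. Their calculus for arbitrary H\"older exponents is developed in \cite{CDLF22}. We need a version in Fr\'echet spaces, and give a short proof by interpolation.

Throughout, $h=|t-s|^\alpha$. Estimates hold in each seminorm, uniformly for small $t-s$. Smoothness of maps between Fr\'echet spaces is meant as in \cite{Ham82}. In this sense composition, inversion and push-forward of smooth diffeomorphisms are smooth.

\subsection{Rough paths and flows}

For a Lipschitz path $z:[0,1]\to\R^K$ and a word $I$, let $S^I(z)_\sigma$ be the iterated integral over $[0,\sigma]$. We use the following facts from \cite[Chs.~7, 10 and 11]{FV10}.
\begin{itemize}
\item A product of iterated integrals is a sum of iterated integrals of the same total length (the shuffle identity). The signatures $(S^I(z)_1)_{|I|\le N}$ span the truncated tensor algebra.
\item The increments $\bZ_{st}$ satisfy Chen's relation. Each is the step-$N$ signature of a Lipschitz path $z^{st}$ of length $O(h)$.
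\item The flow $\varphi$ consists of smooth diffeomorphisms, and depends continuously on $t$ and $\bZ$ in $C^\infty$. It is a limit of flows driven by smooth paths, so it preserves $\mu$ if $\xi$ is divergence-free.
\item The map $\varphi_{ts}=\varphi_t\circ\varphi_s^{-1}$ differs by $O(h^{N+1})$, in $C^\infty(M;\R^n)$, from the time-one map of $\dot x=\xi(x)\dot z^{st}$.
\end{itemize}
The last statement is Davie's estimate, applied to the equation together with the equations for its spatial derivatives.

Let $E$ be a space of smooth tensor fields or tensor densities, or $\fg$, or $\fg^\vee$. Expanding along the ordinary differential equation gives, uniformly for $\tau$ in bounded subsets of $E$,
\begin{equation}\label{eq:expand}
\varphi_{ts*}\tau=\sum_{|I|\le N}\bZ^I_{st}\,\mathsf L_I\tau+O(h^{N+1}).
\end{equation}

\begin{lemma}[Lie chain rule; cf.\ {\cite[\S3.1]{CHLNa}}]\label{lem:Lie}
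Let $\tau,f\in C_T(E)$ and $\eta=\Flow(u)$. Then \eqref{eq:transport} holds if and only if $\eta_t^*\tau_t=\tau_0+\int_0^t\eta_r^*f_r\,\rmd r$ for all $t$.
\end{lemma}
\begin{proof}
First let $u=0$, and put $G_t=\varphi_t^*\tau_t-\int_0^t\varphi_r^*f_r\,\rmd r$. Then
\[
\varphi_{t*}(G_t-G_s)=\tau_t-\varphi_{ts*}\tau_s-\int_s^tf_r\,\rmd r+O(|t-s|^{1+\alpha}).
\]
We have $1<(N+1)\alpha\le1+\alpha$. By \eqref{eq:expand}, equation \eqref{eq:transport} is equivalent to $G_t-G_s=O(h^{N+1})$, that is, to $G$ being constant. For general $u$, apply this with $f-\Lie_u\tau$ in place of $f$. We obtain the equivalent equation $(\partial_t+\Lie_v)\varphi^*\tau=\varphi^*f$. The classical chain rule for $\zeta$ completes the proof.
\end{proof}

\subsection{Controlled paths}

A \emph{controlled path} in a Fr\'echet space is a bounded family $(Y^I_t)_{|I|<N}$, with $Y^\emptyset=Y$, such that
\[
R^I_{st}:=Y^I_t-\sum_{|J|<N-|I|}Y_s^{JI}\,\bZ^J_{st}=O(h^{N-|I|}).
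\]
The $Y^I$ with $I\ne\emptyset$ are its Gubinelli derivatives. The path $Z$ is controlled. A $C^1$ path is controlled with zero derivatives, and is always so regarded.

Put $Y_s[z]_\sigma=\sum_{|I|<N}Y_s^IS^I(z)_\sigma$. An \emph{interpolant} of $Y$ along $z=z^{st}$ is a Lipschitz curve $y$ from $Y_s$ to $Y_t$ such that $y-Y_s[z]$ has total variation $O(h^N)$. An example is $y_\sigma=Y_s[z]_\sigma+\sigma R^\emptyset_{st}$. Every interpolant has total variation $O(h)$.

\begin{lemma}\label{lem:interp}
Let $A$ and $Y$ be controlled, with interpolants $a$ and $y$ along the same path.
\begin{enumerate}[(a)]
\item If $\Phi$ is smooth near the range of $Y$, then $\Phi(Y)$ is canonically controlled, and $\Phi(y)$ is an interpolant of it.
\item If $B$ is continuous and bilinear, there is a unique additive function of intervals with
\[
\int_s^tB(A,\rmd Y)=\int_0^1B(a,\rmd y)+O(h^{N+1}).
\]
It is bilinear in $(A,Y)$. It is the usual rough integral if $Y=Z$, and equals $\int B(A,\dot Y)\,\rmd t$ if $Y$ is $C^1$.
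\item Any linear identity between integrals $\int B(\Phi(y),\rmd\Psi(y))$, with $\Phi$ and $\Psi$ smooth, that holds for all Lipschitz curves also holds for controlled paths. In particular, integration by parts holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Taylor's formula and the shuffle identity, there are unique coefficients $\Phi(Y)^I_s$ such that $\Phi(Y_s[z])-\Phi(Y)_s[z]$ starts at zero and has total variation $O(L^N)$, for all $z$ of small length $L$. Let $*$ denote concatenation. Chen's relation gives
\begin{equation}\label{eq:shift}
Y_t[z]_1-Y_s[z^{st}*z]_1=\sum_{|I|<N}R^I_{st}\,S^I(z)_1 .
\end{equation}
Hence a bounded family is controlled if and only if the left side is $O(h^N)$ for all $z$ of length $O(h)$. For the ``if'' part, take the dilates by $h$ of finitely many paths whose signatures span. This criterion passes from $Y$ to $\Phi(Y)$ by the definition of the coefficients. Also $\Phi(y)-\Phi(Y_s[z^{st}])$ has total variation $O(h^N)$, so $\Phi(y)$ is an interpolant.

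(b) Let $\Xi_{st}=\int_0^1B(a,\rmd y)=B(A_s,Y_t-Y_s)+\int_0^1B(a-A_s,\rmd y)$. By the definition of an interpolant,
\[
\Xi_{st}=B(A_s,Y_t-Y_s)+\sum_{1\le|I|,|J|<N}B(A^I_s,Y^J_s)\int_0^1S^I(z)\,\rmd S^J(z)+O(h^{N+1}).
\]
The terms with $|I|+|J|>N$ are $O(h^{N+1})$. By the shuffle identity, the others depend on $z$ only through $\bZ_{st}$. So, modulo $O(h^{N+1})$, the quantity $\Xi_{st}$ depends neither on the interpolants nor on $z$.

Let $s<r<t$. By \eqref{eq:shift}, the concatenation of interpolants on $[s,r]$ and $[r,t]$ is an interpolant along $z^{sr}*z^{rt}$. Hence $\Xi_{st}-\Xi_{sr}-\Xi_{rt}=O(h^{N+1})$. Since $(N+1)\alpha>1$, the sewing lemma \cite[Ch.~4]{FH20}, applied in each seminorm, gives the integral. The remaining assertions are read from the displayed formula.

(c) By (a) and (b), the defect in the identity is additive and is $O(h^{N+1})$. It therefore vanishes.
\end{proof}

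\subsection{Controlled paths of diffeomorphisms}

Let $\pi$ be the nearest-point projection onto $\iota(M)$. The map $\Pi(f)=\pi\circ f$ retracts an open subset of $C^\infty(M;\R^n)$ onto $\Diff(M)$. A \emph{controlled path of diffeomorphisms} is a controlled path $\eta$ in this open set with $\Pi(\eta)=\eta$ as controlled paths. Applying $\Pi$, we may take its interpolants in $\Diff(M)$. By Lemma \ref{lem:interp}(a), such paths can be composed and inverted, and they act on controlled tensor fields.

For $\lambda\in\fX^\vee$, regard the covector part of $\lambda$ as a vector in $\R^n$ and change variables by $\eta$. This gives an $\R^n$-valued density $\Theta(\eta,\lambda)$, smooth in its arguments, with $\scp{\Theta(\eta,\lambda)}{\dot\eta}=\scp{\lambda}{\dot\eta\circ\eta^{-1}}$ for all tangent vectors $\dot\eta$. We define
\[
\int\scp{\lambda}{\rmd\eta\circ\eta^{-1}}:=\int\scp{\Theta(\eta,\lambda)}{\rmd\eta}.
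\]
If $\eta$ depends smoothly on a parameter, this integral may be constructed with values in the smooth functions of the parameter. It can therefore be differentiated under the integral sign. For controlled $\lambda,\eta,\psi$ and $A$, Lemma \ref{lem:interp}(c) gives
\begin{align}
\int\scp{\lambda}{\rmd(\eta\circ\psi)\circ(\eta\circ\psi)^{-1}}&=\int\scp{\lambda}{\rmd\eta\circ\eta^{-1}}+\int\scp{\eta^*\lambda}{\rmd\psi\circ\psi^{-1}},\label{eq:prod}\\
\int\scp{\lambda}{\rmd(\eta_*A)}&=\int\scp{\eta^*\lambda}{\rmd A}+\int\scp{\lambda\diamond\eta_*A}{\rmd\eta\circ\eta^{-1}}.\label{eq:push}
\end{align}
Here $\lambda$ takes values in $\fX^\vee$ in the first identity, and in $\fA^\vee$ in the second.

The flow $\varphi$ is controlled, with derivatives $\varphi^{k_1\cdots k_j}=(\xi_{k_1}\cdots\xi_{k_j}\iota)\circ\varphi$. The flow of $\dot x=\xi(x)\dot z^{st}$ composed with $\varphi_s$ is an interpolant, after a correction of size $O(h^{N+1})$. Hence $\int\scp{\lambda}{\rmd\varphi\circ\varphi^{-1}}=\int\scp{\lambda}{\xi}\,\rmd\bZ$. Since $\zeta$ is $C^1$ in time, $\eta=\Flow(u)=\varphi\circ\zeta$ is controlled. By \eqref{eq:prod}, for every controlled $\lambda$,
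\begin{equation}\label{eq:MC}
\int\scp{\lambda}{\rmd\eta\circ\eta^{-1}}=\int\scp{\lambda}{u}\,\rmd t+\int\scp{\lambda}{\xi}\,\rmd\bZ .
\end{equation}
The right side is the expression taken as a definition in \cite[\S3.3]{CHLNa}.

\end{document}
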